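\documentclass[aps,twocolumn]{revtex4-2}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Rigorous Bounds on the Transition to Self-Organized Criticality\\ in a Rice-Pile Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Simulations of the rice-pile model of V\'azquez and Sotolongo-Costa suggest that a pile can have scale-free clusters while the number of grains falling off its edge follows no power law. In this letter the stationary state of the model is studied rigorously. For every value of the friction $dz$, the tail of the cluster size lies below a power law uniformly in the system size $L$, all moments above the first diverge, and the cutoff is proportional to $L$. Under finite-size scaling this gives an exponent $3/2\le\tau\le2$. The distribution of avalanche sizes has no normalizable limit. Moreover, the trivial regime ends sharply at $dz=1/(2\ln L)$, and the mean cluster size is bounded once $dz$ is of order $L$.
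\end{abstract}

\maketitle

Bak, Tang and Wiesenfeld \cite{bak} proposed that a slowly driven dissipative system can reach a critical state without any tuning. The mark of this state is that the region disturbed by a small perturbation, the cluster, has no characteristic size.

Early experiments on sand measured a different quantity, the mass that leaves the pile, which will be called the avalanche size. Jaeger, Liu and Nagel \cite{jaeger} found no power law for it, and Held {\em et al.} \cite{held} found that its distribution changes with the size of the pile. Kadanoff {\em et al.} \cite{kadanoff} studied both quantities in cellular automata. Later, Frette {\em et al.} \cite{frette} observed a power law for the internal relaxations of a rice pile, but only with elongated grains. This led to models with stochastic toppling rules \cite{oslo,amaral}.

V\'azquez and Sotolongo-Costa \cite{vs} introduced one such model, in which the whole excess slope topples with a probability controlled by a friction parameter $dz$. From simulations with $L\le1000$ sites they reported a power law for the clusters, with an exponent near $1.6$, but none for the avalanches. They also reported trivial behavior for small $dz$ and a breakdown above a value $dz_c\propto L$. To our knowledge none of these observations has been derived.

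Exact results are available for other one-dimensional piles. Pruessner \cite{pruessner} and Stapleton and Christensen \cite{stapleton} solved directed models with a factorized stationary state. Hoffman, Johnson, Junge and Meisel \cite{hjjm} proved a power-law lower bound on the tail of the cluster size in activated random walk. These models are abelian, and the model of Ref.~\cite{vs} is not. Besides, one toppling can move any number of grains, so that conservation does not fix the mean cluster size as it does in Ref.~\cite{amaral}.

In the present letter the model of Ref.~\cite{vs} is rewritten as a sorting process and studied in its stationary state, for all system sizes. We prove that its clusters are heavy-tailed and span the system for every $dz$, and that its avalanches cannot follow a normalizable power law. We also obtain the scales of both crossovers. The exact value of the cluster exponent is not obtained.

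The model has sites $i=1,\dots,L$, with $L\ge2$, a wall at $i=0$ and an open boundary at $i=L+1$. The heights are $h_i$, with $h_{L+1}=0$, and the slopes $z_i=h_i-h_{i+1}-\delta h_0$ are initially zero. Write $d=dz$ and $q=e^{-1/d}$. Let $p(z)=1-q^z$ for $z>0$ and $p(z)=0$ otherwise. One step follows two rules.

\begin{enumerate}
\item Addition: a site $I$ is chosen uniformly, $h_I$ is increased by one, and $I$ is tested.
\item Toppling: the tested site $i$ topples with probability $p(z_i)$. In that case $z_i$ grains go to site $i+1$, which is tested next, or leave the pile if $i=L$. The step ends at the first failed test or when grains leave.
\end{enumerate}

The order of the tests is not spelled out in Ref.~\cite{vs}. We follow the perturbation downhill, as its stopping rule suggests. Testing the uphill neighbor again, as in Ref.~\cite{amaral}, gives a different model which is not covered here. The cluster size $s$ is the number of topplings in a step. The avalanche size $A$ is the number of grains that leave, possibly zero.

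Put $u_i=h_i-(L+1-i)\delta h_0$, so that $z_i=u_i-u_{i+1}$ and $u_{L+1}=0$. A toppling at $i<L$ exchanges $u_i$ and $u_{i+1}$. (In terms of slopes this is a move of the numbers game of Mozes \cite{mozes}.) The pile is thus a row of $L$ columns with integer heights $u_i\ge0$, and from now on height means $u$. The chosen column, the mover, grows to height $v=u_I+1$. It then passes the columns on its right one at a time, passing site $j$ with probability $p(v-u_j)$, until it is stopped. If it passes site $L+1$, then $A=v$ and a new column of height zero is born at site $L$.

Adding grains at $L,L-1,\dots,1$ with every test successful leads to $u=0$. This has probability at least $L^{-L}(1-q)^{L^2}$ from any configuration. Hence there is a unique stationary state, and in it $\sum_iu_i$ has an exponential tail. Probabilities $P$ and averages $\langle\cdot\rangle$ refer to one step in this state, and $\langle X;E\rangle$ is the average of $X$ times the indicator of $E$. Any function of $u$ of polynomial growth has zero mean change in one step. We call this its balance.

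The balance of $\sum_{i\le j}u_i$ shows that site $j$ topples $j/L$ grains per step on average. In particular $\langle A\rangle=1$, and $\langle A;E\rangle$ is the fraction of all grains that leave in events of type $E$. The balance of the number of columns higher than $m$ gives
\begin{equation}
P(A>m)=P(u_I=m),\qquad m\ge0 , \label{eq:height}
\end{equation}
where $u_I$ is taken before the addition. We write $\phi=P(A>0)$.

Two estimates valid in every configuration are used throughout. Set
\[
D=\lceil d\rceil,\qquad \Gamma=q^{-D},\qquad \lambda=1/(2d).
\]
Note that $e^\lambda\le\Gamma$, and that $\Gamma\le e^2$ for $d\ge1$.

{\em Lemma 1.} Fix a site $j\le L$ and a set $W$ of $D$ consecutive integers. Let $\pi_i$ be the probability that the column at $i\le j$, if chosen, reaches site $j$. Then the sum of $\pi_i$ over all $i\le j$ with $u_i+1\in W$ is at most $\Gamma$.

{\em Proof.} The $r$th of these columns, counted from the right, must pass the $r-1$ others, each time with a slope at most $D$. The sum is therefore at most $\sum_{r\ge1}(1-q^D)^{r-1}=\Gamma$. $\square$

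{\em Lemma 2.} Let $2\le a\le a'\le L+1$ and $Y\ge\sum_{j=a}^{a'}e^{\lambda u_j}$. Let $f_i$ be the probability that the column at $i<a$, if chosen, is stopped by one of the sites $a,\dots,a'$. Then
\begin{equation}
\sum_{i<a}f_i\,e^{\lambda(u_i+1)}\le6\Gamma Y . \label{eq:soft}
\end{equation}

{\em Proof.} Put $t_i=e^{\lambda(u_i+1)}/Y$, and let $\pi_i$ be the probability of reaching $a-1$. We have $1-p(z)\le q^z$ for all $z$, and $\sum_{j=a}^{a'}q^{u_i+1-u_j}\le t_i^{-2}$. Hence $f_it_i\le\pi_i\min(t_i,1/t_i)$. Cut the integers into sets of $D$ consecutive values, with one cut where $t$ crosses $1$. On the $n$th set on either side, $n\ge0$, we have $\min(t,1/t)\le e^{-n/2}$. By Lemma 1, $\sum f_it_i\le2\Gamma/(1-e^{-1/2})\le6\Gamma$. $\square$

We begin with the distribution of cluster sizes. The letters $c$ and $C$ denote positive constants which depend only on $dz$ and may change from line to line.

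{\em Theorem 1.} For every $dz>0$, all $L$ and all $1\le k\le L$,
\begin{align}
\langle s\rangle&\le C\sqrt L, \label{eq:mean}\\
\langle A;s\le k\rangle&\le Ck/L, \label{eq:carry}\\
P(s\ge cL)&\ge c/L, \label{eq:span}\\
P(s\ge k)&\le Ck^{-2/5}\ln(k+1). \label{eq:tail}
\end{align}

By (\ref{eq:tail}), typical clusters stay finite as $L\to\infty$, and the moments of order below $2/5$ are bounded. By (\ref{eq:carry}), however, nearly all grains leave through clusters of size comparable to $L$. Since $s\le L$, Eqs.~(\ref{eq:mean}) and (\ref{eq:span}) give
\begin{equation}
c^{\alpha+1}L^{\alpha-1}\le\langle s^\alpha\rangle\le CL^{\alpha-1/2},\qquad\alpha\ge1 . \label{eq:moments}
\end{equation}
Suppose that the distribution has the finite-size scaling form $s^{-\tau}f(s/L^\nu)$, so that $\langle s^\alpha\rangle$ grows as $L^{\nu(\alpha+1-\tau)}$ for large $\alpha$. Then (\ref{eq:moments}) forces
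\[
\nu=1,\qquad 3/2\le\tau\le2 ,
\]
whatever the friction. The value $1.6$ fitted in Ref.~\cite{vs} lies in this interval. The theorem itself assumes no scaling form.

{\em Proof of (\ref{eq:mean}).} Let $Z>0$. For site $j$ to topple at most $Z$ grains, the mover must reach $j$ with a height in $(u_{j+1},u_{j+1}+Z]$. It must then pass a test of probability at most $\min(1,Z/d)$. By Lemma 1 this event has probability at most
\begin{equation}
\frac\Gamma L\Big\lceil\frac ZD\Big\rceil\min\Big(1,\frac Zd\Big)\le\frac{2\Gamma Z}{dL}. \label{eq:small}
\end{equation}
Site $j$ topples at most one grain on average, so it topples more than $Z$ grains with probability at most $1/Z$. Taking $Z=(dL/2\Gamma)^{1/2}$, each site topples with probability at most $(8\Gamma/dL)^{1/2}$. Therefore
\begin{equation}
\langle s\rangle\le\sqrt{8\Gamma L/d},\qquad\phi\le\sqrt{8\Gamma/(dL)} . \label{eq:meand}
\end{equation}
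This proves (\ref{eq:mean}). For later use, Eq.~(\ref{eq:small}) with $j=L$ also gives
\begin{equation}
\langle A;A\le Z\rangle\le2\Gamma Z^2/(dL). \label{eq:low}
\end{equation}

{\em Proof of (\ref{eq:carry}).} For $0\le m\le k$ define
\[
Y_m=k+1+\sum_{i=L+1-m}^{L}(e^{\lambda u_i}-1),
\]
and consider the balance of $\Phi=\sum_{m=1}^k\ln Y_m$.

In a step with $A>0$, the mover starts at site $L+1-s$ and a zero is born at $L$. Then $Y_m$ is replaced by $Y_{m-1}\le Y_m$ for $m\le s$, and it does not increase for $m>s$. So $\Phi$ does not increase. If $s\le k$, it falls by at least
\[
\ln(Y_s/Y_0)\ge\lambda(A-1)-\ln(k+1).
\]

In a step with $A=0$, $Y_m$ can increase in two ways. If the mover starts in the last $m$ sites, $\ln Y_m$ rises by at most $(e^\lambda-1)e^{\lambda u_I}/Y_m$. The sum of this over those sites is at most $\Gamma$. If the mover comes from the left and stops in the last $m$ sites, $\ln Y_m$ rises by at most $e^{\lambda v}/Y_m$. Lemma 2, with $a=L+1-m$ and $a'=L+1$, bounds the corresponding sum by $6\Gamma$. The mean gain of $\Phi$ is thus at most $7\Gamma k/L$.

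With $B=1+2d\ln(k+1)$, the balance reads
\[
\langle(A-B)_+;s\le k\rangle\le14\Gamma dk/L .
\]
For $A>2B$ we have $A\le2(A-B)$, and for $A\le2B$ we use (\ref{eq:low}). Since $B^2\le2+8d^2k$, we obtain
\begin{equation}
\langle A;s\le k\rangle\le\Gamma\,(92\,dk+16/d)/L . \label{eq:carryd}
\end{equation}

{\em Proof of (\ref{eq:span}).} We need an upper bound on the avalanches. It comes from the height function familiar from exclusion processes \cite{rost}. Fix an integer $\theta\ge1$ and $0<\rho\le1/2$. Let $\eta_i=1$ if $u_i\ge\theta$ and $\eta_i=0$ otherwise, and put
\[
G_j=\sum_{i\le j}(\eta_i-\rho),\qquad\Psi=\sum_{j=0}^Le^{G_j}.
\]
Call $j$ a peak if $\eta_j=1$ and $\eta_{j+1}=0$. Let $\Pi$ be the sum of $e^{G_j}$ over the peaks. Summing geometric series along the runs of ones and of zeros gives $\Psi\le3(1+\Pi)/\rho$. If $\sum_i\eta_i\ge\rho L$, the last peak has $G_j\ge G_L\ge0$. In that case $\Pi\ge1$ and $\Pi/\Psi\ge\rho/6$.

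Topplings never raise any $G_j$. An addition raises $\ln\Psi$ by at most one, and only when $u_I=\theta-1$. By (\ref{eq:height}) this has probability $P(A\ge\theta)\le1/\theta$. On the other hand, a given peak $j$ is chosen and topples with probability at least $(1-q)/L$. Then $G_j$ falls by one and $\ln\Psi$ falls by at least $e^{G_j}/(2\Psi)$. The balance of $\ln\Psi$ yields
\[
P\Big(\sum_i\eta_i\ge\rho L\Big)\le\frac{12L}{(1-q)\rho\theta}.
\]
Now $P(u_I\ge\theta)$ is at most $\rho$ plus this probability. Choose $\rho^2=12L/[(1-q)\theta]$; if this gives $\rho>1/2$, the resulting bound $P(u_I\ge\theta)\le2\rho$ is trivial. By (\ref{eq:height}), $\langle(A-\theta)_+\rangle=P(u_I\ge\theta)$. Hence
\begin{equation}
\langle A;A\ge2\theta\rangle\le2P(u_I\ge\theta)\le14\sqrt{\frac L{(1-q)\theta}} . \label{eq:high}
\end{equation}
By (\ref{eq:carry}) and (\ref{eq:high}), for suitable constants at least half of the grains leave in events with $s\ge cL$ and $A\le CL$. These events have probability at least $1/(2CL)$, which proves (\ref{eq:span}).

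{\em Proof of (\ref{eq:tail}).} The idea is that columns of different heights which run past the same place come to rest in increasing order. The lower ones must then wait for the higher ones to leave.

Give each column a Poisson clock of rate one, and let it be the mover when its clock rings. The stationary state is unchanged, and steps now occur at rate $L$. Clocks are kept running after their columns leave. Write $u(b)$ for the height of a column $b$. By Lemma 1, a given column is passed by movers of a given height at a rate at most $\Gamma$.

Call a move long if $A=0$ and $k\le s<2k$, and let $r_k$ be the probability that a step is long. We will show that
\begin{equation}
r_k\le Ck^{-2/5}\ln k \label{eq:dyadic}
\end{equation}
for all sufficiently large $k\le L$. Summing over $k,2k,4k,\dots$ and adding $\phi\le C/\sqrt k$ then gives (\ref{eq:tail}). Set
\[
T=\lceil k^{2/5}\rceil,\qquad w=\lceil T^{1/2}\ln k\rceil,\qquad K=10\Gamma w,
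\]
and divide the integers into blocks of $w$ consecutive values.

{\em (a) Good pairs.} A pair consists of a long move, made by a column $b$ at a time $t$, and a column $x$ passed in this move. Let $v$ be the height of $b$ just after the move. The pair is good if the following hold during $(t,t+1]$.
\begin{enumerate}
\item[(i)] The clock of $b$ does not ring.
\item[(ii)] At most $K$ movers with height in the block of $v$ pass $x$.
\item[(iii)] Before $x$ or $b$ rings, every mover of height at least $v+w$ that passes $x$ also passes $b$.
\end{enumerate}
Given the history up to $t$, condition (i) has probability $1/e$. By Markov's inequality (ii) fails with probability at most $1/10$.

For (iii), let $Y$ be the sum of $e^{\lambda u}$ over the columns to the right of $x$, up to and including $b$. At time $t$ we have $Y\le2ke^{\lambda v}$. Until $x$ or $b$ rings, $Y$ grows in the mean at a rate at most $7\Gamma Y$. Indeed, the growth of these columns contributes at most $\Gamma Y$, and by Lemma 2 new arrivals contribute at most $6\Gamma Y$. Lemma 2 also shows that movers violating (iii) occur at a rate at most $6\Gamma Ye^{-\lambda(v+w)}$. So (iii) fails with probability at most $12\Gamma e^{7\Gamma}ke^{-\lambda w}$, which tends to zero as $k\to\infty$.

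Each pair is therefore good with conditional probability at least $1/4$. The mean number of good pairs in the time interval $[0,T)$ is at least $kr_kLT/4$.

{\em (b) Epochs.} Cut the life of each column $x$ into epochs. A new epoch begins at the birth of $x$, at each of its rings and at each integer time. One also begins just after the $k$th occasion, in the current epoch, on which a mover passes $x$ and stops at most $4k$ sites to its right. A move provides at most $4k$ such occasions. Hence the mean total number of epochs in $[0,T)$ is at most $LT+LT+4LT=6LT$.

Consider the good pairs of one epoch of $x$. By (ii), each block contains the heights of at most $K+1$ of them. Call a good pair buried if at least $6T$ higher blocks contain good pairs of the same epoch. At most $6T(K+1)$ good pairs per epoch are not buried.

Say that a column $b_0$ is trapped if, within $3k$ sites to its right, there are columns $b_1,\dots,b_{3T}$, in this order, with
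\[
u(b_{j+1})\ge u(b_j)+w,\qquad0\le j<3T.
\]
We claim that the mover $b_0$ of a buried pair is trapped at some time in the same epoch, before it rings again.

Take $b_1,\dots,b_{3T}$ to be movers of good pairs from every second occupied block above that of $b_0$. Their heights are spaced as required. Look at the pile just after the last of these $3T+1$ moves. By (i), none of the movers has rung again. If $b_{j+1}$ passed $x$ before $b_j$ did, then $b_j$ could not pass it. If $b_j$ passed $x$ first, then $b_{j+1}$ passed $b_j$ by (iii). So the order is correct. Finally, each $b_j$ stopped fewer than $2k$ sites from $x$. This distance grows only when a mover stops between them, which happens at most $k$ times in the epoch. The claim follows.

{\em (c) Trapped columns.} Suppose that $b_0$ is trapped at a stopping time $\sigma$. We show that its conditional mean number of long moves in $(\sigma,\sigma+T]$ is at most $C$.

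Let $E$ be the event that in this interval no $b_j$ gains $w$ rings on $b_{j+1}$, and there is no sequence of rings of $b_{3T},\dots,b_1,b_0$ in this order. The difference of two clocks is a symmetric random walk of rate two. By the exponential maximal inequality it reaches $w$ within time $T$ with probability at most $e^{-w^2/8T}$. The ordered sequence requires a sum of $3T+1$ unit exponentials to be at most $T$, which has probability at most $e^{-cT}$. Thus $E$ fails with probability at most $k^{-2}$ for large $k$. By the Cauchy--Schwarz inequality, its failure contributes at most $(T+1)/k\le1$ to the mean number of rings of $b_0$.

On $E$, no $b_j$ passes $b_{j+1}$. Let $y$ be a column which is to the right of $b_{3T}$ at time $\sigma$, or is born later. Let $t_j$ be the first time at which $b_j$ passes $y$ or leaves the pile. If $t_j\le\sigma+T$, then $t_{j+1}<t_j$. Indeed, either $b_{j+1}$ has already left, or it lies to the right of $y$ and must have passed it. If $b_0$ passed $y$, the times $t_{3T}<\dots<t_0$ would form the forbidden sequence. So on $E$ the column $b_0$ passes only columns that were to the left of $b_{3T}$ at time $\sigma$.

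It follows that on $E$ the column $b_0$ makes at most $3k+V$ passes, where $V$ counts the passes over $b_0$ in $(\sigma,\sigma+T]$ that are reversed within this interval. A pass with slope $z$ can be reversed only if $b_0$ gains at least $z$ rings on the mover. Passes with a given $z$ occur at a rate at most $\Gamma$. The sum over $z\ge1$ of the probabilities of such a gain is the mean maximum of the walk, which is at most $2\sqrt{2T}$ by Doob's inequality. Hence the mean of $V$ is at most $2\Gamma T\sqrt{2T}\le Ck$. Each long move makes at least $k$ passes, and the assertion follows.

{\em (d) Counting.} For each column, apply (c) at the first time in $[0,T)$ at which it is trapped. By (b), at most one of its moves up to that time has a buried pair. So each column makes on average at most $C$ moves with a buried pair in $[0,T)$.

The mean number of columns present at some time in $[0,T)$ is $L+LT\phi$. This is at most $CL$, by (\ref{eq:meand}) and $k\le L$. A long move has fewer than $2k$ pairs. Counting buried and unburied good pairs, we find
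\[
\tfrac14kr_kLT\le CkL+36LT^2(K+1).
\]
Thus $r_k\le C/T+CTw/k$, which is (\ref{eq:dyadic}). This completes the proof of Theorem 1. $\square$

We now let the friction vary with the system size. In the trivial limit $dz=0$ every added grain slides to the edge, so that $\phi=1$ and $s$ is uniform on $\{1,\dots,L\}$. For any $dz$, the total variation distance of $s$ from this law is at most $1-\phi$, because $s=L+1-I$ whenever $A>0$.

{\em Theorem 2.} For all $L$ and $dz$,
\begin{equation}
1-qL^2\le\phi\le4(qL^2)^{-1/6}+6L^{-1/4}. \label{eq:trivial}
\end{equation}
For $dz\ge1$ and $1\le k\le L$,
\begin{equation}
\langle s\rangle\le8\sqrt{L/dz},\qquad\langle A;s\le k\rangle\le800\,k\,dz/L . \label{eq:upper}
\end{equation}

Equation (\ref{eq:trivial}) gives a sharp transition. If $dz=a/\ln L$, then $\phi\to1$ for $a<1/2$ and $\phi\to0$ for $a>1/2$. The trivial regime therefore ends at
\[
dz=\frac1{2\ln L}.
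\]
For $L=10$ this is about $0.22$. This agrees with the nearly uniform distribution reported in Ref.~\cite{vs} for $L=10$ and $dz=0.2$, and it explains why the trivial regime recedes on larger lattices.

Equation (\ref{eq:upper}) identifies $L$ as the scale of the other crossover. For $1\le dz\ll L$, nearly all grains leave through clusters of diverging size, at least of order $L/dz$. For $dz$ of order $L$ the mean cluster size is bounded, and for $dz\gg L$ it vanishes. This is the sense in which we obtain the linear law for $dz_c$. Note that the first statement weights events by the grains they remove and the others do not.

{\em Proof.} Equation (\ref{eq:upper}) follows from (\ref{eq:meand}) and (\ref{eq:carryd}) with $\Gamma\le e^2$.

For the lower bound in (\ref{eq:trivial}) we may assume $q\le1/2$, since otherwise $qL^2>1$. Let $M_m$ be the largest height in the last $m$ sites, and let $S=\sum_{m=1}^LM_m$. As for $Y_m$ above, a step with $A>0$ lowers $S$ by at least $M_s\ge A-1$. In a step with $A=0$, let $z$ be the slope at the failed test. Any terminal interval that contains the stopped mover also contains the column that stopped it, unless it was stopped by the boundary, which has height zero. So each $M_m$ rises by at most $z_+$. There are at most $L$ tests, and $zq^z\le q$ for integers $z\ge1$. Hence the mean of $z_+$ is at most $Lq$. The balance of $S$ gives $1-\phi=\langle(A-1)_+\rangle\le qL^2$.

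For the upper bound, fix $v\ge1$. Let $n$ be the number of columns of height $v-1$ that lie to the right of all columns of height at least $v$. Only these can produce $A=v$, so $P(A=v)\le\langle n\rangle/L$. If the mover is the rightmost column of height at least $v$, then $n$ rises by at most $L$. In any other step it rises by at most one. Its mean gain is thus at most $2$.

If the mover is the $j$th of the $n$ columns, counted from the right, then $n$ does not rise. This mover is stopped with probability at least
\[
1-(1-q)^{j-1}\ge\tfrac12(j-1)\min(q,1/n),
\]
where we used concavity in $j$. When it is stopped, $n$ falls by at least $n-j+1$. Since $\sum_j(j-1)(n-j+1)=(n^3-n)/6$, the balance of $n$ gives
\[
\langle\min(qn^3,n^2);n\ge2\rangle\le32L .
\]
By Jensen's inequality, $\langle n\rangle\le1+(32L/q)^{1/3}+(32L)^{1/2}$. Therefore, for every $v\ge1$,
\[
P(A=v)\le\epsilon:=4(qL^2)^{-1/3}+7L^{-1/2}.
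\]
Sizes $1\le A<\epsilon^{-1/2}$ then have total probability at most $\sqrt\epsilon$. So do sizes $A\ge\epsilon^{-1/2}$, because $\langle A\rangle=1$. Hence $\phi\le2\sqrt\epsilon$, which implies (\ref{eq:trivial}). $\square$

We return to fixed friction and consider the distribution of avalanche sizes, which is the quantity measured at the edge of the pile.

{\em Theorem 3.} For every $dz>0$ and $Z\ge2$,
\begin{equation}
\langle A;A\le Z\rangle\le CZ^2/L,\qquad\langle A;A\ge Z\rangle\le C\sqrt{L/Z}. \label{eq:range}
\end{equation}
Moreover, for all sufficiently large $L$,
\begin{equation}
\sup_{v\ge1}P(A=v\mid A>0)\le\frac C{\ln\ln L}. \label{eq:flat}
\end{equation}

Thus nearly all grains leave in avalanches whose size is between the orders $\sqrt L$ and $L$. By (\ref{eq:flat}), the distribution of nonzero avalanches has no normalizable limit, whereas the cluster sizes are tight by (\ref{eq:tail}). In particular, the avalanches cannot follow a power law with exponent greater than one and a diverging cutoff, since such a law keeps a positive weight on the smallest sizes.

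{\em Proof.} Equation (\ref{eq:range}) follows from (\ref{eq:low}) and (\ref{eq:high}). Lemma 1 gives $P(A=v)\le\Gamma/L$. It therefore suffices to show that $J=1+L\phi$ is at least $c\ln\ln L$.

By (\ref{eq:height}), the mean number of columns of any given height is at most $J$. Fix an integer $\theta\ge1$ with $9J\theta\le L$, and put $k=\lceil8J\theta\rceil$. By Markov's inequality, with probability at least $3/4$ there are fewer than $k$ columns lower than $\theta$, and also
\[
\Sigma:=\sum_{i\le L:\,u_i<\theta}q^{\theta-u_i}\le\frac{8Jq}{1-q}.
\]
In that case the rightmost column of height at least $\theta$ exists and lies in the last $k$ sites. If chosen, it leaves the pile with probability at least $(1-q)e^{-\Sigma/(1-q)}$, because $1-\xi\ge e^{-\xi/(1-q)}$ for $0\le\xi\le q$. Hence
\[
P(A>\theta,\ s\le k)\ge2\gamma/L,\qquad\gamma=e^{-C_1J},
\]
where $C_1$ depends only on $dz$.

By (\ref{eq:carry}), $P(A>R\theta,\ s\le k)\le CJ/(RL)$. This is at most $\gamma/L$ for $R=\lceil e^{C_2J}\rceil$, if $C_2$ is a large enough constant. It follows that $P(\theta<A\le R\theta)\ge\gamma/L$. Summing over the admissible values $\theta=1,R,R^2,\dots$ gives
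\[
J\ge\gamma\,\frac{\ln(L/9J)}{\ln R}.
\]
Since $J\le C\sqrt L$ by (\ref{eq:meand}), we obtain $\ln L\le e^{CJ}$ for large $L$, as required. $\square$

In conclusion, the coexistence seen in the simulations of Ref.~\cite{vs} is not a finite-size effect. For every friction, a large pile has clusters which are typically finite, have diverging moments and reach the size of the system. The same pile sheds avalanches that follow no normalizable power law. The trivial regime ends at $dz=1/(2\ln L)$, and the opposite crossover occurs on the scale $dz\sim L$, so that any fixed friction lies between the two when $L$ is large.

We have not proved that the cluster sizes follow a pure power law. Our lower bound on their tail is informative only near the cutoff, and the statement $3/2\le\tau\le2$ presupposes that an exponent exists. Whether it does, and whether it is close to $1.6$, remains open.

\end{document}
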